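# A short proof of the existence of full-support distributional zero divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue proved that two distributions with full support can satisfy Hörmander's wavefront set condition and have product zero. We give a short proof of his main theorem, including its regularity, approximation and positivity statements. The proof consists of an explicit cutoff function and an application of Baire's theorem. It also gives more: the atomizability hypothesis is unnecessary, and both factors can have the optimal Sobolev order $\dim M/2$. This answers two questions of Delarue.

## 1. Introduction

Let $M$ be a smooth manifold of dimension $n\ge1$ with a smooth measure. A *cone* in $T^*M\setminus0$ or $\mathbb R^n\setminus0$ is a subset invariant under positive dilations, and "closed" means relatively closed. We call a cone $\Gamma\subset T^*M\setminus 0$ *two-sided* if $\Gamma_p\cap(-\Gamma_p)\ne\emptyset$ for every $p\in M$. We consider closed cones $\Gamma,\Lambda$ such that

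$$\Gamma\cap(-\Lambda)=\emptyset,\qquad \Gamma_p\neq\emptyset\ \text{ and }\ \Lambda_p\ne\emptyset\quad\text{for all }p\in M.\tag{1}$$

Write $\mathcal D'_\Gamma=\{u\in\mathcal D'(M):\operatorname{WF}(u)\subset\Gamma\}$. The Hörmander product of $u\in\mathcal D'_\Gamma$ and $v\in\mathcal D'_\Lambda$ is defined, and we look for pairs with

$$\operatorname{supp}u=\operatorname{supp}v=M,\qquad uv=0.\tag{2}$$

### The known result

Such pairs were constructed by Delarue [D]. Let $\bullet$ be a real number $s$ or the symbol $s-0$, where $H^{s-0}=\bigcap_{\varepsilon>0}H^{s-\varepsilon}$. Delarue calls $\Lambda$ *$H^\bullet$-atomizable* if every nonempty open set contains the support of an *atom*, that is, a nonzero element of $\mathcal D'_\Lambda\cap H^\bullet_{\rm comp}$ whose support has empty interior. If the atoms can be chosen positive, $\Lambda$ is *positively* $H^\bullet$-atomizable. His main theorem is the following; the seminorms in it are recalled in Section 2.

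**Theorem D** ([D, Theorem 5.2]). *Assume (1), and let $\Lambda$ be $H^\bullet$-atomizable.*

1. *There are $u\in\mathcal D'_\Gamma\cap H^{n/2}_{\rm loc}$ and $v\in\mathcal D'_\Lambda\cap H^\bullet_{\rm loc}$ satisfying (2).*
2. *If the zero set of $f\in C^\infty(M)$ has empty interior, then $u-f$ and $v$ can be made arbitrarily small in any finitely many Sobolev and microlocal seminorms of these two spaces.*
3. *If $\Gamma$ is two-sided, $u$ can be chosen positive in part 1, and also in part 2 if $f\ge0$.*
4. *If $\Lambda$ is positively $H^\bullet$-atomizable, $v$ can be chosen positive in parts 1 and 2.*
5. *Under both hypotheses, the conclusions of parts 3 and 4 hold simultaneously.*

The proof in [D] is the only one I know of. It dominates the seminorms by auxiliary Hilbert seminorms. Separation arguments and a microlocal irregularity lemma then produce functions close to $1$ that are flat on prescribed compact sets. Finally, an induction builds $u$ as an infinite product and $v$ as a series of atoms.

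To apply Theorem D one must also construct atoms. For one-sided cones, and in particular for $n=1$, [D] obtains them from a deep theorem of Kozma and Olevskiĭ [KO]. The best regularity obtained there for $v$ is $H^{-1/2-0}_{\rm loc}$. A simpler example, suggested by Z. Tao, is given in [D, §6.5]. It treats one particular pair of cones on $\mathbb R^2$ and has both factors in $H^{-1/2-0}_{\rm loc}$.

### What is new

Put $X_\Gamma=\mathcal D'_\Gamma\cap H^{n/2}_{\rm loc}(M)$, with the topology given by its Sobolev and microlocal seminorms.

**Theorem A.** *Assume (1), and let $f,g\in C^\infty(M)$ satisfy $fg=0$. Then every neighbourhood of $(f,g)$ in $X_\Gamma\times X_\Lambda$ contains a pair $(u,v)$ satisfying (2).*

*If $\Gamma$ is two-sided and $f\ge0$, one can take $u\ge0$. If $\Lambda$ is two-sided and $g\ge0$, one can take $v\ge0$. If both conditions hold, one can take $u,v\ge0$.*

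Theorem D follows from the case $g=0$. Theorem A also answers two questions left open in [D, §1.2]:

- Both wavefront sets can be confined to arbitrary closed cones satisfying (1). This includes ray bundles spanned by contact forms.
- The largest possible sum of the Sobolev orders of $u$ and $v$ is $n$. The sum obtained in [D] is $(n-1)/2-\varepsilon$.

From [D] we keep the idea of multiplying one factor by a function close to $1$ and adding something to the other factor where that function vanishes. There are two simplifications. First, the multiplier is given by a formula (Section 3), so no duality argument is needed. Second, we add a smooth bump instead of an atom. This makes the first factor vanish on an open set, but the same operation with the roles exchanged repairs the damage, and Baire's theorem does the bookkeeping (Section 4).

The proof of Theorems A and D occupies Sections 2–4. It uses only textbook facts, and no result of [D] or [KO]. Section 5 recovers the introductory theorems of [D] and shows that Theorem A is sharp.

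## 2. The space $X_\Gamma$

We use two standard facts, stated in local coordinates. See [H, §§8.1–8.2] and, for the second, also [BDH, Definition 2, Theorem 13 and the remarks after it].

**(F1)** Let $\chi$ be a test function and $V$ a closed cone. If $\operatorname{WF}(u)$ misses $\operatorname{supp}\chi\times V$, then $\widehat{\chi u}$ decreases rapidly in $V$. If $\widehat{\chi u}$ decreases rapidly in $V$, then $\operatorname{WF}(u)$ misses $\{\chi\ne0\}\times\operatorname{int}V$.

**(F2)** The Hörmander product is local and $C^\infty$-bilinear. Suppose that $b,w\in\mathcal E'(\mathbb R^n)$ and that $\hat b,\hat w$ decrease rapidly outside closed cones $A,B$, respectively, with $A\cap(-B)=\emptyset$. Then $\widehat{bw}=(2\pi)^{-n}\hat b*\hat w$.

By (F1), this formula applies to any pair satisfying Hörmander's condition after both factors are cut off to a small neighbourhood of a point. The pointwise product of $L^2$ functions obeys the same formula. Hence, for $u,v\in L^2_{\rm loc}$, the Hörmander product is the pointwise product whenever it is defined.

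We also note that, by compactness and homogeneity, disjoint closed cones $V,W\subset\mathbb R^n\setminus0$ satisfy

$$|\zeta-\eta|\ge c\,(|\zeta|+|\eta|)\qquad(\zeta\in V,\ \eta\in W)\tag{3}$$

for some $c>0$.

The topology of $X_\Gamma$ is defined by the *Sobolev seminorms* $\|\chi u\|_{H^{n/2}(\mathbb R^n)}$ and the *microlocal seminorms*

$$q_{\chi,V,N}(u)=\sup_{\zeta\in V}\,\langle\zeta\rangle^N|\widehat{\chi u}(\zeta)|,\qquad \langle\zeta\rangle=(1+|\zeta|^2)^{1/2}.$$

Here $\chi$ is a test function supported in a chart, $N\in\mathbb N$, and $V$ is a closed cone with $(\operatorname{supp}\chi\times V)\cap\Gamma=\emptyset$. Sobolev seminorms of other orders are defined in the same way. Each seminorm used in [D] is bounded by a finite sum of the corresponding seminorms here. Multiplication by $a\in C^\infty(M)$ is continuous on $X_\Gamma$, because it just replaces $\chi$ by $a\chi$.

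**Lemma 1.** *$X_\Gamma$ is a Fréchet space, and the charts of any one atlas suffice to define its topology.*

*Proof.* In the given atlas, choose countably many pairs $(\chi_i,V_i)$ as above such that the open sets $\{\chi_i\ne0\}\times\operatorname{int}V_i$ cover the complement of $\Gamma$ in $T^*M\setminus0$. Consider the metrizable topology defined by $H^{n/2}_{\rm loc}$ and the seminorms $q=q_{\chi_i,V_i,N}$.

A Cauchy sequence $u_j$ has a limit $u$ in $H^{n/2}_{\rm loc}$, and $\widehat{\chi_iu_j}\to\widehat{\chi_iu}$ pointwise. Hence $q(u)<\infty$ and $q(u_j-u)\to0$ for each of these $q$. By (F1), $u\in X_\Gamma$, so this topology is complete. Any other microlocal seminorm is finite on $X_\Gamma$ and is a supremum of moduli of continuous linear functionals. It is therefore continuous, by the Banach–Steinhaus theorem. ∎

## 3. An explicit cutoff

**Lemma 2.** *If $\Gamma_p\ne\emptyset$, every neighbourhood of $1$ in $X_\Gamma$ contains a smooth function $m$ that vanishes near $p$. If $\Gamma_p\cap(-\Gamma_p)\ne\emptyset$, one can take $m\ge0$.*

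This is a variant of [D, Proposition 3.5], which we prove directly. We average trigonometric polynomials that vanish at $p$ against the logarithmic weight familiar from the fact that points have zero $H^{n/2}$-capacity (see [AH]). The polynomial used for the second assertion, a multiple of $(1-\cos t)^L$, appears in the dual argument of [D, Lemma 3.3].

*Proof.* We treat both assertions together and call the second the *positive case*.

**Setup.** Take an atlas in which just one chart contains $p$, by deleting $p$ from the others, and let $p=0$ in that chart. Given $\varepsilon>0$ and a finite set $Q$ of seminorms from this atlas, we must achieve $q(m-1)<\varepsilon$ for all $q\in Q$.

Choose a test function $\theta$ in our chart with $0\le\theta\le1$ and $\theta=1$ near $0$. Take its support so small that it misses $\operatorname{supp}\chi$ for each cutoff $\chi$ occurring in $Q$ with $p\notin\operatorname{supp}\chi$. The function $m-1$ will be supported in $\operatorname{supp}\theta$, so we may discard those seminorms. The remaining ones belong to our chart, and their cones $V$ are disjoint from $\Gamma_p$.

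Fix an integer $L$ larger than $n$ and than every exponent $N$ occurring in $Q$. Then

$$q(h)\le C\|h\|_{C^{L-1}}\qquad(q\in Q,\ h\in C^\infty,\ \operatorname{supp}h\subset\operatorname{supp}\theta).\tag{4}$$

Put

$$P(t)=(1-e^{it})^L,\qquad\text{or in the positive case}\qquad P(t)=\binom{2L}{L}^{-1}|1-e^{it}|^{2L}.$$

In both cases $P(t)=O(|t|^L)$ and

$$P(t)=1+\sum_{k\in I}a_ke^{ikt},$$

where $I=\{1,\dots,L\}$, or $I=\{\pm1,\dots,\pm L\}$ in the positive case.

Pick $\xi\in\Gamma_p$, with $-\xi\in\Gamma_p$ as well in the positive case. A sufficiently narrow closed conic neighbourhood $W$ of $\xi$ satisfies $kW\cap V=\emptyset$ for all $k\in I$ and all cones $V$ occurring in $Q$.

**The formula.** Let $\omega>0$ be the surface measure of $W\cap S^{n-1}$ (counting measure if $n=1$). For $R>1$, consider the probability density

$$\mu_R(\eta)=\frac{|\eta|^{-n}}{\omega\log R}\,\mathbf 1_{\{\eta\in W,\ R\le|\eta|\le R^2\}},$$

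and define

$$m_R(x)=1-\theta(x)+\theta(x)\int P(x\cdot\eta)\,\mu_R(\eta)\,d\eta .$$

Extended by $1$ outside the chart, $m_R$ is smooth on $M$. It is $O(|x|^L)$ at $0$, and it is nonnegative in the positive case. Moreover,

$$m_R(x)-1=\sum_{k\in I}a_k\,\theta(x)g_R(kx),\qquad g_R(x)=\int e^{ix\cdot\eta}\mu_R(\eta)\,d\eta .$$

We claim that each term $\theta\, g_R(k\,\cdot)$ tends to $0$ in every $q\in Q$ as $R\to\infty$.

*Sobolev seminorms.* Since $\hat g_R=(2\pi)^n\mu_R$,

$$\|g_R\|_{H^{n/2}}^2\le C\int|\eta|^n\mu_R(\eta)^2\,d\eta=\frac{C}{\omega\log R}\longrightarrow0 .$$

Dilation by $k$ and multiplication by $\chi\theta$ are bounded on $H^{n/2}(\mathbb R^n)$, so the claim holds for these seminorms.

*Microlocal seminorms.* For $\zeta\in V$ and $\eta\in\operatorname{supp}\mu_R$, inequality (3) gives $|\zeta-k\eta|\ge c(|\zeta|+R)$. As $\widehat{\chi\theta}$ is a Schwartz function and $\int\mu_R=1$,

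$$q_{\chi,V,N}\big(\theta\, g_R(k\,\cdot)\big)=\sup_{\zeta\in V}\,\langle\zeta\rangle^N\left|\int\widehat{\chi\theta}(\zeta-k\eta)\,\mu_R(\eta)\,d\eta\right|\le \sup_{\zeta\in V}\frac{C\langle\zeta\rangle^N}{(|\zeta|+R)^{N+1}}\le\frac CR .$$

This proves the claim. Fix $R$ such that $q(m_R-1)<\varepsilon/2$ for all $q\in Q$.

**Vanishing near $p$.** For small $r>0$, put $\theta_r(x)=\theta(x/r)$ and $m=(1-\theta_r)m_R$. Then $m$ vanishes near $p$, $m-1$ is supported in $\operatorname{supp}\theta$, and $m\ge0$ in the positive case.

By Taylor's theorem, $\partial^\alpha m_R=O(r^{L-|\alpha|})$ on $\operatorname{supp}\theta_r$ for $|\alpha|<L$. Also $\partial^\alpha\theta_r=O(r^{-|\alpha|})$. Leibniz' rule therefore gives $\|\theta_rm_R\|_{C^{L-1}}=O(r)$. By (4), $q(m-m_R)<\varepsilon/2$ for all $q\in Q$ once $r$ is small. ∎

## 4. Proof of the theorems

**Proof of Theorem A.** Let

$$Z_0=\{(a,b)\in C^\infty(M)\times C^\infty(M):ab=0\}.$$

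If we want $u\ge0$, we add the condition $a\ge0$ to this definition. If we want $v\ge0$, we add $b\ge0$. In every case $(f,g)\in Z_0$.

Let $Z$ be the closure of $Z_0$ in $X_\Gamma\times X_\Lambda$. By Lemma 1, $Z$ is a complete metric space. Convergence in $Z$ implies convergence of both factors in $L^2_{\rm loc}$, and hence of their pointwise product in $L^1_{\rm loc}$. So every $(u,v)\in Z$ satisfies $uv=0$ and the chosen sign conditions.

Let $U\subset M$ be nonempty and open. The set

$$G_U=\{(u,v)\in Z:v|_U\ne0\}$$

is open in $Z$. To show that it is dense, it suffices to approximate each $(a,b)\in Z_0$ with $b|_U=0$ by elements of $G_U$.

Pick $p\in U$. By Lemma 2 and the continuity of multiplication by $a$, there is a smooth $m$, vanishing near $p$, such that $ma$ is as close to $a$ in $X_\Gamma$ as we wish. If the condition $a\ge0$ was imposed, then $\Gamma$ is two-sided and we take $m\ge0$. Choose a nonzero $\beta\in C_c^\infty(U)$ with $\beta\ge0$ and $m\beta=0$. For $t>0$,

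$$(ma)(b+t\beta)=m\,(ab)+ta\,(m\beta)=0 .$$

Thus $(ma,\,b+t\beta)\in Z_0\cap G_U$. Since $b+t\beta\to b$ in $X_\Lambda$ as $t\to0$, the set $G_U$ is dense.

By symmetry, $G'_U=\{(u,v)\in Z:u|_U\ne0\}$ is also open and dense. Let $U$ run through a countable basis of nonempty open sets. By Baire's theorem, $\bigcap_U(G_U\cap G'_U)$ is dense in $Z$. Every pair in this intersection satisfies (2). ∎

**Proof of Theorem D.** An atom is nonzero and its support has empty interior, so it is not a continuous function. By Sobolev embedding, $H^\bullet$-atomizability therefore forces $s\le n/2$, both for $\bullet=s$ and for $\bullet=s-0$. Hence $X_\Lambda$ embeds continuously in $\mathcal D'_\Lambda\cap H^\bullet_{\rm loc}$.

A positive atom is real and not smooth, so its wavefront set is nonempty and invariant under $\xi\mapsto-\xi$. If $\Lambda$ is positively atomizable, the projection of $\Lambda\cap(-\Lambda)$ to $M$ is thus dense. The projection of a closed cone is closed, so $\Lambda$ is two-sided.

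All five assertions now follow from Theorem A with $g=0$, taking $f=1$ if no $f$ is prescribed. ∎

## 5. Complements

Nothing in this section is needed for Theorems A and D.

### Choosing the cones

Every open cone $\Upsilon\subset T^*M\setminus0$ with nonempty fibres contains a closed cone whose fibres are nonempty finite unions of rays. To see this, cover $M$ by a locally finite family of compact sets $K_i$, each small enough to carry a continuous section $\alpha_i:K_i\to\Upsilon$, and take $\bigcup_i\mathbb R_{>0}\,\alpha_i(K_i)$. If $\Upsilon$ is two-sided, apply this to $\Upsilon\cap(-\Upsilon)$ and add the opposite rays to obtain a symmetric cone.

Together with Theorem A, this gives the existence and approximation statements of Theorems 1–5 of [D], now with both factors in $H^{n/2}_{\rm loc}$:

- In Theorem 5, cones satisfying (1) are given.
- In Theorems 3 and 4, $\Lambda$ is to be found inside a given open cone $\Upsilon$. Use the cone just constructed.
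- In Theorem 2, only $\Gamma$ is given, with nonempty and non-maximal fibres. Take $\Upsilon$ to be the complement of $-\Gamma$.
- Theorem 1 asserts that a pair exists on every $M$, with both factors positive if $n\ge2$. For $n=1$, orient $M$ and let $\Gamma=\Lambda$ consist of the positive covectors. For $n\ge2$, choose a symmetric $\Gamma$ with finitely many rays in each fibre, and then a symmetric $\Lambda$ in its complement.

### Sharpness

The remaining assertion of [D, Theorem 1] is that neither factor in (2) is continuous on any nonempty open set. It follows at once from the next proposition. The statement and the argument are those of [D, Lemmas 5.3 and 5.4]; we give a condensed proof for completeness.

**Proposition 3.** *Suppose that $\operatorname{WF}(u)\cap(-\operatorname{WF}(v))=\emptyset$ and $uv=0$. If $u$ is continuous near $p$ and $u(p)\ne0$, then $v=0$ near $p$.*

*Proof.* Normalize $u(p)=1$. Choose a small coordinate neighbourhood $U$ of $p$, closed cones $A,B$ with $A\cap(-B)=\emptyset$, and $s\ge0$, such that for all $\chi\in C_c^\infty(U)$ we have $\chi v\in H^{-s}$, and $\widehat{\chi u},\widehat{\chi v}$ decrease rapidly outside $A,B$, respectively. This is possible by (F1) and because $v$ has locally finite order.

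By (3), there is $\kappa\ge2$ such that $|\eta|\le\kappa|\zeta|$ whenever $\eta\in B$ and $\zeta-\eta\in A$. Shrink $U$ so that $|1-u|\le\delta:=\kappa^{-s}/2$ on $U$.

Take $\chi,\chi'\in C_c^\infty(U;[0,1])$ with $\chi=1$ near $p$ and $\chi'=1$ on $\operatorname{supp}\chi$. Put $w=\chi v$ and $b=\chi'(1-u)$. Then $\|b\|_\infty\le\delta$ and $w=bw$, so (F2) gives

$$\hat w(\zeta)=(2\pi)^{-n}\int\hat b(\zeta-\eta)\,\hat w(\eta)\,d\eta .$$

For $R\ge1$, let $F(R)=\|\hat w\|_{L^2(|\zeta|\le R)}$, so that $F(R)=O(R^s)$. By Plancherel's theorem, the part of the integral over $|\eta|\le\kappa R$ has $L^2$ norm at most $\delta F(\kappa R)$.

If $|\zeta|\le R$ and $|\eta|>\kappa R$, then $|\zeta-\eta|\ge|\eta|/2$, and either $\eta\notin B$ or $\zeta-\eta\notin A$. Since $\hat b$ is bounded and $\hat w$ is polynomially bounded, the integrand is then $O(|\eta|^{-N})$ for every $N$, uniformly in $\zeta$ and $R$. Hence, for some constant $K$,

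$$F(R)\le\delta F(\kappa R)+K/R\qquad(R\ge1).$$

Iteration gives $F(R)\le\delta^jF(\kappa^jR)+2K/R$. The first term is $O(2^{-j}R^s)$, so letting $j\to\infty$ yields $F(R)\le2K/R$. As $F$ is nonnegative and nondecreasing, $F=0$. Thus $w=0$. ∎

Consequently, neither factor in (2) lies in $H^s_{\rm loc}$ with $s>n/2$ on any nonempty open set. Both wavefront sets have nonempty fibres everywhere, and the wavefront set of a real factor is two-sided. So in Theorem A the exponent $n/2$ is optimal for each factor, and the conditions on the fibres are necessary, both for existence and for positivity.
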